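# String tension of the fluid surface model at all couplings: stretching does not strengthen the transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluid surface model of Helfrich and Polyakov–Kleinert with two vertices fixed at distance $L$. Simulations by Koibuchi suggested that stretching strengthens the crumpling transition, and that the string tension $\sigma$ is an order parameter which is nonzero in the smooth phase. We prove three theorems, valid for every bending rigidity $b$ and measure exponent $\alpha$. Below the critical chemical potential, the partition function is asymptotic to $ae^{-\sigma L}/L$, with $\sigma$ positive and analytic. For $N$ vertices and $L/N\to t>0$, the tension is positive and continuous. The latent heat of any transition falls linearly with $t$ up to a threshold, beyond which the free energy is analytic. Finally, in any phase with a susceptibility exponent, a nonzero tension at $L\propto\sqrt N$ forces the unstretched surface to have size $O(\log N)$, so that it is not smooth.

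## 1 Introduction

The phase structure of membranes with bending energy [1,2] has been debated for four decades. For fluid membranes, perturbation theory predicts no transition at finite rigidity $b$ [3]. Simulations on dynamically triangulated surfaces nevertheless show a marked change from crumpled to smooth shapes at intermediate $b$ [4,5].

Ambjørn et al. [4] probed this change by fixing two points at distance $L$ and measuring the decay rate of the partition function. They related the ensembles by a formal Legendre transform, and used $t=L/N$ as the scaling variable. The existence and positivity of the decay rate below the critical chemical potential are classical for the Gaussian model [6]. The rate is called the mass gap in [4]. We follow [7] in calling it the string tension $\sigma$.

Koibuchi [7], continuing [8], added a coordination-dependent term with coefficient $\alpha$ and simulated surfaces with $N\lesssim1500$ and $L\propto\sqrt N$. He reported two findings. First, the transition strengthens with $L$, and at $\alpha=-5.5$ it changes from continuous to first order. Second, $\sigma$ vanishes in the crumpled phase but not in the smooth phase. A tension independent of $L$ in the smooth phase was later reported for a related model [9].

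Here we examine both findings rigorously, with no restriction on $b$ or $\alpha$. Theorem 1 gives the exact large-$L$ behaviour of the grand canonical partition function. Theorem 2 constructs the thermodynamic limit and shows that the first finding cannot survive in it. Theorem 3 excludes a nonzero tension in a smooth phase, provided that the correction to the bulk free energy is $o(\sqrt N)$.

Our general strategy comes from Ornstein–Zernike theory, developed for lattice tubes [10], self-avoiding walks [11], spin systems [12] and percolation (see [13] for recent work). Theorem 2 is modelled on the work of Ioffe and Velenik on pulled polymers [14]. We also use Kesten's pattern-insertion argument [15], the splitting technique for Markov chains [16], and the familiar idea of cutting surfaces at necks [6]. The new ingredient is an exact renewal structure for triangulated surfaces with bending energy, together with an estimate that remains valid at the critical chemical potential.

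## 2 Model

A *surface* consists of a triangulation of the sphere with $N\ge4$ vertices and no loops or multiple edges, positions $X_i\in\mathbb R^3$, and two distinct marked vertices $u,v$ with $X_u=0$. Self-intersections are allowed. The weight is
$$w=\exp(-S_1-bS_2+\alpha S_3+\mu N),$$
$$S_1=\sum_{(ij)}|X_i-X_j|^2,\qquad S_2=\sum_e(1-\cos\theta_e),\qquad S_3=\sum_i\log q_i .$$
Here $\theta_e$ is the angle between the normals of the two faces at the edge $e$, and $q_i$ is the coordination number. The parameters $b,\alpha$ are arbitrary real numbers.

We integrate over positions, sum over triangulations with labelled vertices, and divide by $N!$. With this convention, adding distinguishable vertices or joining distinguishable parts produces no combinatorial factor. The resulting measure is $\nu=\sum_Ne^{\mu N}\nu_N$. We write $\nu[G]$ for an integral, and $\nu[G;E]$ for its restriction to an event $E$.

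Let $Z_N(L)$ be the density of $X_v$ under $\nu_N$ at $|X_v|=L$, and let $\Delta$ be the first coordinate of $X_v$. For a pulling force $f$, put
$$Z_N=\nu_N[1],\qquad \hat Z_N(f)=\nu_N[e^{f\Delta}],\qquad Z(L)=\sum_Ne^{\mu N}Z_N(L),\qquad \hat Z(f)=\nu[e^{f\Delta}].$$
Constants $C,c>0$ may depend on bounded ranges of the parameters.

We have $0\le S_2\le6N$ and $0\le S_3\le N\log6$, and the number of triangulations grows at most exponentially [17]. Integrating along a spanning tree therefore gives
$$\nu_N[e^{f\Delta+S_1/2}]\le C^N,\qquad Z_N(L)\,\langle e^{S_1/2}\rangle\le C^N, \tag{1}$$
where $\langle\cdot\rangle$ is the mean at fixed $N$ and $L$. Conversely, take the triangulation with $i\sim j$ for $|i-j|\le3$, and place its vertices in unit balls spaced evenly from $X_u$ to $X_v$. For each fixed $\tau$ this gives
$$Z_N(L)\ge e^{-CN}\qquad(L\le\tau N). \tag{2}$$
Thus $\mu_c=-\limsup N^{-1}\log Z_N$ is finite.

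Since $S_2$ is scale invariant, there is a positive measure $\rho_N$, independent of $L$, such that
$$Z_N(L)=L^{3(N-2)}\int e^{-L^2y}\,\rho_N(dy). \tag{3}$$
Hence the tension at fixed $N$ is
$$\sigma_N(L):=-\partial_L\log Z_N(L)=\frac{2\langle S_1\rangle-3N+6}{L}.$$
Up to the term $6/L$, this is the estimator used in [7].

Equation (3) also gives $Z_N(\lambda L)\ge\lambda^{3N}Z_N(L)$ for $\lambda\le1$. Integrating over $(1-1/N)L\le|x|\le L$, $x_1\ge|x|-1$, we obtain
$$Z_N(L)\le CNe^{-fL}\hat Z_N(f)\qquad(f\ge0,\ 1\le L\le\tau N). \tag{4}$$

Put $H=N+S_1$, and let $d$ be the graph distance from $u$ to $v$. The Cauchy–Schwarz inequality gives $|X_v|\le\sqrt{dH}\le H$. Scaling gives $\nu_N[e^{sS_1}]=(1-s)^{-3(N-1)/2}Z_N$, so
$$\mu<\mu_c\quad\Longrightarrow\quad\nu[e^{\delta H}]<\infty\ \text{ for some }\delta>0. \tag{5}$$
Finally, the local energies $e_i=\sum_{j\sim i}(1+|X_i-X_j|^2)$ satisfy $\sum_ie_i\le6N+2S_1\le6H$.

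## 3 Renewal technique

### 3.1 Collars

A *band* consists of two disjoint triangles $a_1a_2a_3$ and $c_1c_2c_3$, called *rims*, the six edges $a_ic_j$ with $i\ne j$, and the six faces between the rims. A band in a surface is a *collar* if:

1. $u$ and $v$ lie on opposite sides of it, and neither rim is a face;
2. the rim edges have length at most 1, and the centroids of the rims are at distance at most 1;
3. every edge at its six vertices, other than its own twelve, has length greater than 3.

The twelve edges are shorter than 3. A collar therefore forms a connected component of the graph of edges of length at most 3, and this component determines it. Distinct collars are thus vertex-disjoint. They are ordered from $u$ to $v$, and there are at most $d$ of them.

Let $w_c$ be the product of the Gaussian and bending factors of the twelve edges of a collar $c$. It is bounded above and below. Fix a constant $\kappa>0$ such that $\kappa\le w_c/2$ always, for $b$ in the range considered. We write
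$$w_c=\kappa+(w_c-\kappa),$$
and call the collar *active* in the first term and *inactive* in the second.

Cutting at the active collars leaves two *end pieces*, each with one rim, and a sequence of *middle pieces*, each with two rims. We assign to a piece the factors of its vertices, using their full coordination numbers, and the factors of its non-rim edges. Its own collars are inactive. Its displacement runs between its two ends, each of which is a marked vertex or the centroid of a rim. We use $N,S_1,S_2,H,\Delta$ for pieces too.

Let $A$, $B$ and $K$ be the measures on surfaces without active collars, on end pieces, and on middle pieces, taken modulo translations. Write $A(f)=A[e^{f\Delta}]$, and similarly for $B$ and $K$. All three functions are even.

An active collar has constant weight, and condition 3 involves only the two pieces separately. Any two rims can be joined by a band in six ways, and any relative translation with centroid distance at most 1 is allowed. A joint therefore contributes
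$$J(f)=6\kappa\int_{|x|\le1}e^{fx_1}\,dx .$$
Every other collar lies within one piece. Surfaces with exactly $k\ge1$ active collars thus contribute $B^2J^kK^{k-1}$, and
$$\hat Z(f)=A(f)+B(f)^2J(f)\sum_{k\ge0}\big(J(f)K(f)\big)^k. \tag{6}$$

A rim can be *capped* by joining it to a new marked vertex within unit distance of its centroid. Capping turns pieces injectively into surfaces without active collars. It changes the weight by a bounded factor, and $N,S_1,S_2,\Delta$ by bounded amounts. Integrability under $A$ or $\nu$ therefore passes to $B$ and $K$. For a piece, $d$ means the graph distance in the capped surface, and $|\Delta|\le\sqrt{dH}+C$.

### 3.2 Inserting collars

For $0<j<d$, remove the vertices at graph distance $j$ from $u$. Let $\Gamma_j$ be the set of removed vertices that are adjacent to the component of $v$. Each of them is also adjacent to the ball of radius $j-1$ about $u$, so $\Gamma_j$ is a minimal set separating $u$ from $v$. In a triangulated sphere, such a set is a chordless cycle. The cycles $\Gamma_j$ are disjoint and nested, and the $j$th vertex of any shortest path from $u$ to $v$ lies on $\Gamma_j$.

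Fix $\Lambda$. Call $\Gamma_j$ *thin* if $j$ is even, $4\le j\le d-4$, and $\sum_{i\in\Gamma_j}e_i\le\Lambda$. The number $M$ of thin cycles satisfies
$$M\ge d/2-4-6H/\Lambda. \tag{7}$$

**Lemma 1.** *Take any family of pairs consisting of a surface without active collars and $k$ of its thin cycles. One can insert an active collar at each chosen cycle so that the total weight of the family is at most $C_\Lambda^k$ times that of its image. The displacement is unchanged, and $H$ changes by at most $C_\Lambda k$. The same holds for middle pieces.*

*Proof.* A thin cycle $\Gamma$ has at most $\Lambda$ vertices and spatial diameter at most $\Lambda$. Make a copy $\Gamma'$, and transfer to it the edges on the $v$ side of $\Gamma$. Between $\Gamma$ and $\Gamma'$ insert a band, joining its rims to the two cycles by fixed triangulated annuli.

Keep all old vertices in place. Integrate each vertex of $\Gamma'$ over the unit ball about its original. Integrate the six band vertices over a ball of radius $1/4$, centred at distance $\Lambda+5$ from a vertex of $\Gamma$. The band is then a collar. Make it active, and leave all collars other than the inserted ones inactive.

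Each insertion changes a bounded number of factors. The Gaussian factors that change belong to edges of bounded length. Bending factors are always bounded above and below, and the coordination numbers that change are bounded. A bounded number of nearby collars are created, destroyed or altered, and each has $1-\kappa/w_c\in[1/2,1]$. The weight therefore changes by a bounded factor per insertion.

In the image, the inserted collars are exactly the active ones. Their vertices and those of $\Gamma,\Gamma'$ have bounded coordination number, so each insertion can be undone in only boundedly many ways. This proves the weight bound. For a middle piece, the restriction $4\le j\le d-4$ keeps the operation away from its rims. ∎

**Proposition 2.** *Suppose that $\mu\le\mu_c$, $f\ge0$ and $J(f)K(f)\le1$.*

*(a) For every $\varepsilon>0$ there is $\eta>0$ with $K[e^{f\Delta+\eta H};\,d\ge\varepsilon H]<\infty$.*

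*(b) If $\mu<\mu_c$, then $e^{f\Delta+\eta H}$ is integrable under $K$, $A$ and $B$ for some $\eta>0$.*

*Proof.* (a) Take $\Lambda=24/\varepsilon$. By (7), $d\ge\varepsilon H$ implies $M\ge\varepsilon H/4-4$. Lemma 1 gives
$$K\Big[\binom Mk e^{f\Delta}\Big]\le C_\Lambda^k\,J(f)^kK(f)^{k+1}\le C_\Lambda^k\,K(f).$$
Multiply by $x^k$, with $x=1/(2C_\Lambda)$, and sum over $k$. This gives $K[(1+x)^Me^{f\Delta}]\le2K(f)$, which proves (a).

(b) Take $\delta$ from (5), and choose $\varepsilon$ with $f\sqrt\varepsilon\le\delta/2$. When $d<\varepsilon H$ we have $|\Delta|\le\sqrt\varepsilon H+C$. Together with (a), this proves the claim for $K$.

For $A$, keep $\Lambda=24/\varepsilon$. If $M\le1$, then (7) again gives $|\Delta|\le\sqrt\varepsilon H+C$, and (5) applies. Otherwise, insert collars at the first and last thin cycles.

Suppose the first of these is $\Gamma_j$. The first end piece contains the non-thin cycles $\Gamma_4,\Gamma_6,\dots,\Gamma_{j-2}$ with all their incident edges. Its own value $H'$ of $H$ therefore satisfies $j\le4+12H'/\Lambda$. It also contains the first $j$ edges of a shortest path from $u$ to $v$, so its displacement is at most $\sqrt\varepsilon H'+C$. The same argument applies to the last end piece. Hence
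$$A[e^{f\Delta+\eta H};M\ge2]\le C\,B[e^{(f\sqrt\varepsilon+\eta)H}]^2\,K[e^{f\Delta+\eta H}],$$
which is finite for small $\eta$. Capping gives the claim for $B$. ∎

### 3.3 Joining surfaces

Call a vertex *tame* if $e_i\le90$. Under $\nu_N/Z_N$ the marked vertices are uniformly distributed, and the mean of $S_1$ is $3(N-1)/2$. The mean of $e_u$ is thus at most 9, and $u,v$ are both tame with probability at least $4/5$.

**Lemma 3.** *(a) If $f\ge0$ and $J(f)K(f)\le1$, then $e^{\mu N}\nu_N[e^{f\Delta};\,u,v\text{ tame}]\le C$.*

*(b) $N^{-1}\log Z_N\to-\mu_c$.*

*(c) For $n,n'\ge4$ and $L\le\tau n$,*
$$Z_{n+n'}(L)\ge c\,(n+n')^{-3}Z_n(L)Z_{n'}.$$

*Proof.* Define $P_n(f)$ by the formal series $\sum_ne^{\mu n}P_n=\sum_{k\ge0}J^kK^{k+1}$. It is the weight of all annuli with two rims and $n$ vertices, with no restriction on collars.

If $u,v$ are tame, choose distinct faces at them. Replace each face by a band leading to a new small rim, at a large fixed distance from the marked vertex. As in Lemma 1, this costs a bounded factor and has boundedly many inverses. Hence
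$$\nu_N[e^{f\Delta};\,u,v\text{ tame}]\le CP_{N+6}(f).$$
If $JK\le1$, then $Je^{\mu n}P_n$ is the probability that a possibly terminating renewal process visits $n$. It is at most 1, which proves (a).

The renewal property also gives $P_{n+n'}\ge JP_nP_{n'}$. At $f=0$ we have $cZ_{n-6}\le P_n\le CZ_{n+2}$, where the upper bound follows by capping. Fekete's lemma now proves (b).

For (c), equations (1) and (2) show that at least half of $Z_n(L)$ comes from surfaces with $S_1\le Cn$. Each of these has a vertex of bounded local energy. Join a face at that vertex, by a band, to a face at a tame marked vertex of the second surface. Integrate the relative translation over a unit ball, and forget the marks of the second surface. The weight changes by a bounded factor. To invert the operation we need the band and the two forgotten marks, for which there are $O((n+n')^3)$ choices. ∎

## 4 Results

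### 4.1 The grand canonical tension

**Theorem 1.** *For all $b,\alpha$ and $\mu<\mu_c(b,\alpha)$, there are $\sigma,a,\eta>0$ such that, as $L\to\infty$,*
$$Z(L)=\frac aL\,e^{-\sigma L}\big(1+O(e^{-\eta L})\big),$$
*and the grand canonical means satisfy*
$$\frac{2\langle S_1\rangle-3\langle N\rangle}{L}=\sigma-\frac5L+O(e^{-\eta L}).$$
*The tension $\sigma$ is real analytic in $(b,\mu,\alpha)$ and strictly decreasing in $\mu$.*

*Proof.* Since $\hat Z(0)<\infty$, equation (6) gives $J(0)K(0)<1$. The function $JK$ increases to infinity on $f\ge0$. Define
$$\sigma=\sup\{f\ge0:J(f)K(f)\le1\}.$$
Monotone convergence gives $JK\le1$ at $\sigma$. By Proposition 2(b), $A,B,K$ are finite a little beyond $\sigma$. Continuity then gives $J(\sigma)K(\sigma)=1$ and $\sigma>0$. In particular, $\hat Z(f)<\infty$ exactly when $|f|<\sigma$.

A complex change of small size $r$ in $(f,b,\mu,\alpha)$ multiplies the modulus of each weight by at most $e^{CrH}$. For inactive collars this uses $w_c-\kappa\ge w_c/2$. Proposition 2(b) therefore makes $JK$ jointly holomorphic near the root. Its derivatives in $f$ and $\mu$ are positive there. The implicit function theorem gives analyticity of $\sigma$, and $\partial_\mu\sigma<0$.

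Next consider complex $f$. On the line $\operatorname{Re}f=\sigma$ we have $|J(f)|<J(\sigma)$ except at $f=\sigma$. Also $J(f)=O(|f|^{-2})$ in vertical strips. For small $\eta$, the function $B^2J/(1-JK)$ thus has only one singularity in $0\le\operatorname{Re}f\le\sigma+\eta$, a simple pole at $\sigma$.

The density of $\Delta$ under $\nu$ is $y(s)=2\pi\int_s^\infty LZ(L)\,dL$ for $s>0$. Shift the contour in the inverse Laplace transform, and bound the contribution of $A$ by Proposition 2(b). For some $r_0>0$, the error $E(s)=y(s)-r_0e^{-\sigma s}$ then satisfies
$$\int_s^{s+1}|E|=O(e^{-(\sigma+\eta)s}).$$

It remains to differentiate this estimate. By (3), $|Z^{(k)}(L)|\le C_kZ(L)\langle H^k\rangle$ for $L\ge1$. Hölder's inequality, (5) and rotation invariance give $\nu[H^ke^{f|X_v|}]<\infty$ for every $f<\sigma$. Thus $\int_s^{s+1}|E^{(4)}|=O(e^{-fs})$ for every such $f$.

On a unit interval, for $0<h\le1$ and $k\le2$, we have the standard interpolation inequality
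$$\|E^{(k)}\|_\infty\le C\big(h^{-k-1}\|E\|_1+h^{3-k}\|E^{(4)}\|_1\big).$$
Take $h=e^{-\eta s/4}$ and $f=\sigma-\eta/8$. Then $E'$ and $E''$ are $O(e^{-(\sigma+\eta/8)s})$. Since $2\pi LZ(L)=-y'(L)$, this proves the formula for $Z$, after renaming $\eta$, and also
$$-\partial_L\log Z=\sigma+1/L+O(e^{-\eta L}).$$
By (3), the left side equals $(2\langle S_1\rangle-3\langle N\rangle+6)/L$. ∎

This proves and sharpens the exponential law assumed in [7]. It also shows that $\sigma$ is neither zero nor singular anywhere inside the grand canonical domain. The only candidate for an order parameter is its boundary value
$$\sigma_c(b,\alpha)=\lim_{\mu\uparrow\mu_c}\sigma(b,\mu,\alpha).$$

### 4.2 The effect of stretching on a transition

**Theorem 2.** *For all $b,\alpha$, the free energy*
$$g(t,b,\alpha)=-\lim_{N\to\infty}N^{-1}\log Z_N(L_N)$$
*exists whenever $L_N\to\infty$ and $L_N/N\to t\in[0,\infty)$. There is a finite threshold $t_c(b,\alpha)\ge0$ with the following properties.*

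*(a) For $0\le t\le t_c$ we have $g=\mu_c+\sigma_ct$. If $\sigma_c=0$, then $t_c=0$.*

*(b) The set $\{t>t_c(b,\alpha)\}$ is open, and $g$ is real analytic on it.*

*(c) For $t>0$, the tension $\sigma_N(L_N)$ converges to $\partial_tg$. This limit is strictly positive and jointly continuous in $(t,b,\alpha)$. It tends to $\sigma_c$ as $t\downarrow0$.*

*(d) Let $\ell(t)=\partial_b^-g-\partial_b^+g$ be the latent heat, that is, the jump in bending energy per vertex. Then*
$$\ell(t)=\begin{cases}(1-t/t_c)\,\ell(0),&0<t\le t_c,\\[2pt]0,&t>t_c.\end{cases}$$

*Proof.* **Step 1: fixed force.** Put $m(f)=-\limsup N^{-1}\log\hat Z_N(f)$. This function is finite, even in $f$, and concave in $(f,b,\alpha)$. It is Lipschitz in $b$ and $\alpha$. By Theorem 1, $m=\mu_c$ for $|f|\le\sigma_c$. For $f>\sigma_c$, $m$ is the solution $\mu<\mu_c$ of $\sigma(\mu)=f$. It is therefore analytic on the set $\{f>0:m<\mu_c\}$, which is open.

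A *step* is a middle piece followed by a joint. Let $Q$ be the measure on steps, including the factor $e^{f\Delta}$, so that its mass is $JK$. At $f>\sigma_c$ and $\mu=m(f)$, it is a probability measure with exponential moments. Differentiating $JK=1$ gives
$$-m'=\frac{Q[\Delta]}{Q[N]},\qquad -m''=\frac{Q[(\Delta+m'N)^2]}{Q[N]}>0 .$$
Middle pieces of every size $N\ge6$ have positive weight, since their non-rim edges can all be taken longer than 3. The renewal theorem applied to (6) thus shows that $e^{m(f)N}\hat Z_N(f)$ has a positive limit.

**Step 2: fixed distance.** Define
$$t_c=-m'(\sigma_c+),\qquad g(t)=\sup_{f\ge0}\,[m(f)+ft].$$
By (4), $\liminf\big(-N^{-1}\log Z_N(L_N)\big)\ge g(t)$. By (2), $g$ is finite, so $-m'$ is unbounded. For $t>t_c$ the unique maximizer solves $-m'(f)=t$. For $0<t\le t_c$ it is $\sigma_c$. This gives the formula in (a) and, since $m''<0$, the analyticity in (b).

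We now prove the opposite bound. If $t>t_c$, tilt $\nu_N$ by the maximizing force. As a function of the force vector, the limiting logarithmic generating function is $-m(|\cdot|)$, which is differentiable there. Chebyshev's inequality gives $X_v/N\to(t,0,0)$ in probability. Hence some $L'_N\sim tN$ satisfies $Z_N(L'_N)\ge e^{-Ng(t)-o(N)}$. Apply this at $t+\varepsilon$, use $Z_N(\lambda L)\ge\lambda^{3N}Z_N(L)$, and let $\varepsilon\downarrow0$.

If $t\le t_c$, choose $t'>t_c$ and apply Lemma 3(c) with $n=\lfloor L_N/t'\rfloor$ and $n'=N-n$. Using Lemma 3(b), we obtain
$$\limsup\big(-N^{-1}\log Z_N(L_N)\big)\le(t/t')\,g(t')+(1-t/t')\,\mu_c .$$
As $t'\downarrow t_c$, the right side tends to $\mu_c+\sigma_ct$.

**Step 3: the tension.** By (3), the function
$$s\mapsto N^{-1}\log\big[s^{-3(N-2)/2}Z_N(\sqrt s\,L_N)\big]$$
is convex. It converges to $-\frac32\log s-g(t\sqrt s)$, which is differentiable for $t>0$. The derivatives at $s=1$ therefore converge, giving $\sigma_N(L_N)\to\partial_tg$.

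The function $g$ is continuous in all its variables, and convex and differentiable in $t>0$. Its $t$-derivative is therefore jointly continuous. This derivative is the maximizing force, which exceeds $\sigma_c$ for $t>t_c$ and tends to $\sigma_c$ as $t\downarrow0$. Positivity on $0<t\le t_c$ is proved in Step 5.

**Step 4: a derivative at the critical point.** Fix $b_0$ and $\alpha$ with $t_c>0$. Let $s_-\le s_+$ be the right and left derivatives of $\mu_c$ at $b_0$, so that $\ell(0)=s_+-s_-$. Regard $\Psi=JK$ as a function of $(\mu,f,b)$. Let $Q$ now be the step measure at $p=(\mu_c,\sigma_c,b_0)$. Monotone convergence gives $\Psi(p)\le1$.

For $b$ near $b_0$, the $b$-derivative of the logarithm of a step's weight is $-S_2+O(d)$, because the piece has at most $d$ inactive collars. Denote its value at $b_0$ by $-\tilde S$. Call a direction $e=(\dot\mu,\dot f,\dot b)$ *inward* if
$$\dot\mu<\min(s_-\dot b,\,s_+\dot b).$$
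For such a direction, $p+he$ lies in the region $\mu<\mu_c(b)$ for small $h>0$.

We claim that $\Psi(p+he)$ is then right-continuous at $h=0$, with right derivative
$$Q[\dot\mu N+\dot f\Delta-\dot b\tilde S], \tag{8}$$
where this expression means $-\infty$ if $Q[N]=\infty$.

To prove the claim, call a step *regular* if
$$S_1\le C_0N,\qquad s_--\delta\le S_2/N\le s_++\delta,\qquad d\le\varepsilon H.$$
We choose $C_0$ large, then $\delta$ small, and then $\varepsilon$ small. A regular step has $|\Delta|+d\le C\sqrt\varepsilon N$. Moving from $p$ to $p+he$ therefore multiplies its weight by $e^Y$, with $-ChN\le Y\le-chN$.

On the irregular steps, $H$ has an exponential moment under $Q$. There are three cases.

- For $S_1>C_0N$, this follows from (1).
- For $d>\varepsilon H$, it is Proposition 2(a).
- In the remaining case, $S_2/N$ lies outside the stated interval. Chebyshev's inequality, using $Z_N$ at $b_0\pm\beta$ for small $\beta$, bounds the corresponding weight under $e^{\mu_cN}\nu_N$ by $Ce^{-c(\delta)N}$. Capping transfers this bound to pieces. The force contributes at most $e^{C\sqrt\varepsilon N}$, which does not destroy the decay.

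Dominated convergence now applies to the irregular steps. On the regular steps, $e^Y\le1$ gives right-continuity. The quotient $(e^Y-1)/h$ lies in $[-CN,0]$, and its limit is at most $-cN$. Dominated convergence gives (8) if $Q[N]<\infty$, and Fatou's lemma gives $-\infty$ otherwise.

**Step 5: the latent heat.** The direction $(-\tau,1,0)$ is inward for every $\tau>0$. We have $m(\sigma_c+h)=\mu_c-t_ch+o(h)$. Along this direction, for small $h$, we thus have $\Psi>1$ if $\tau<t_c$, and $\Psi<1$ if $\tau>t_c$. By Step 4,
$$\Psi(p)=1,\qquad Q[N]<\infty,\qquad Q[\Delta]=t_c\,Q[N].$$
If $\sigma_c$ were zero, symmetry would give $Q[\Delta]=0$. Hence $t_c>0$ implies $\sigma_c>0$, which completes (a) and (c).

Put $s_*=Q[\tilde S]/Q[N]$. For $\dot b=\pm1$, set
$$\bar s=\min(s_-\dot b,s_+\dot b),\qquad \dot f=(s_*\dot b-\bar s)/t_c .$$
Every $\dot\mu<\bar s$ gives an inward direction, for which (8) equals $Q[N](\dot\mu-\bar s)<0$. Thus $\Psi(p+he)<1$ for small $h$, and Theorem 1 gives
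$$m(\sigma_c+h\dot f,\,b_0+h\dot b)\ge\mu_c(b_0)+h\dot\mu .$$
Insert the force $\sigma_c+h\dot f$ into the supremum defining $g$. For $0<t\le t_c$, the derivative of $g(t,\cdot)$ in the direction $\dot b$ is then at least
$$\bar s+t\dot f=(1-t/t_c)\,\bar s+(t/t_c)\,s_*\dot b .$$
Adding the two directions gives $\ell(t)\le(1-t/t_c)\ell(0)$.

For the reverse inequality, keep $t_c=t_c(b_0)$ fixed. Convexity in $t$ gives, for all $b$,
$$g(t,b)\le(1-t/t_c)\,\mu_c(b)+(t/t_c)\,g(t_c,b),$$
with equality at $b_0$. All three functions are concave in $b$. Comparing their one-sided derivatives gives $\ell(t)\ge(1-t/t_c)\ell(0)$. Finally, $\ell(t)=0$ for $t>t_c$ by (b). ∎

The distances $1.5L_0$, $2L_0$ and $3L_0$ in [7], with $L_0\propto\sqrt N$, all correspond to $t=0$. They give the same limiting free energy as the unstretched surface. The change in the order of the transition observed between them must therefore be a finite-size effect.

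The same conclusion can be stated for the specific heat $C_{S_2}=b^2\operatorname{Var}(S_2)/N$. Along any sequence $b_N\to b$, Chebyshev's inequality confines $S_2/N$ asymptotically to an interval of length $\ell(t)$. Consequently
$$\limsup_{N\to\infty}C_{S_2}/N\le b^2\ell(t)^2/4\le b^2\ell(0)^2/4 .$$
If the unstretched model has no latent heat, stretching cannot make its specific heat grow in proportion to $N$.

### 4.3 Tension and the smooth phase

Let $R_N$ be the median of $|X_v|$ under $\nu_N/Z_N$. This is the typical distance between two random vertices of the unstretched surface. Let
$$F_N=-\log\big(e^{\mu_cN}Z_N\big)$$
be the correction to the bulk free energy. The usual definition of the susceptibility exponent, $Z_N\sim N^{\gamma-1}e^{-\mu_cN}$, corresponds to $F_N\sim(1-\gamma)\log N$.

**Theorem 3.** *Let $b,\alpha$ be arbitrary.*

*(a) For all $N$, we have $\sigma_cR_N\le2F_N+C$.*

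*(b) If $\sigma_c=0$ and $F_N=o(\sqrt N)$, then for all $0<\lambda_1<\lambda_2$ the average of $\sigma_N(L)$ over $\lambda_1\sqrt N\le L\le\lambda_2\sqrt N$ tends to zero.*

*Thus, when $F_N=o(\sqrt N)$, either these averages vanish in the limit or $R_N=o(\sqrt N)$. When $F_N=O(\log N)$, the second alternative improves to $R_N=O(\log N)$.*

*Proof.* (a) We have $JK\le1$ at $(\mu_c,\sigma_c)$, so Lemma 3(a) applies there. With probability at least $3/10$, both marked vertices are tame and $|X_v|\ge R_N$. This event is rotation invariant. Conditionally on it, $\Delta\ge R_N/2$ with probability at least $1/4$. Therefore
$$\tfrac3{40}\,e^{-F_N}e^{\sigma_cR_N/2}\le C,$$
which proves (a). It also shows that $F_N\ge-C$.

(b) Let $L=\lambda\sqrt N$. Equation (4) at $f=0$ gives $e^{\mu_cN}Z_N(L)\le CN$. For a lower bound, fix $t'>0$ and apply Lemma 3(c) with $n=\lfloor L/t'\rfloor$. By Theorem 2,
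$$-\log\big(e^{\mu_cN}Z_N(L)\big)\le\frac{g(t')-\mu_c}{t'}\,L+F_{N-n}+o(L).$$
The coefficient of $L$ tends to $\sigma_c=0$ as $t'\downarrow0$. Hence $\log(e^{\mu_cN}Z_N(L))=o(\sqrt N)$. The average in (b) is the difference of two such logarithms divided by $(\lambda_2-\lambda_1)\sqrt N$, so it tends to zero. ∎

A smooth phase has $R_N$ of order $\sqrt N$. If its measured tension stayed bounded away from zero on a range of distances $L\propto\sqrt N$, Theorem 3 would force $\limsup F_N/\sqrt N>0$. Such a phase could have no susceptibility exponent. Whenever that exponent exists, a nonzero limiting tension indicates a collapsed surface, which reverses the assignment proposed in [7].

## 5 Summary and Conclusions

We have constructed the string tension and the free energy of the stretched fluid surface model for all $b$ and $\alpha$, including the values simulated in [7]. The grand canonical tension is positive and analytic, and its usual estimator has the universal correction $-5/L$. At any positive extension per vertex, the tension stays positive and continuous even across a first-order transition. Stretching reduces the latent heat linearly, and beyond $t_c$ it removes every singularity of the free energy. These statements are unconditional.

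Our exclusion of a nonzero tension in a smooth phase assumes $F_N=o(\sqrt N)$. This is much weaker than the existence of a susceptibility exponent, but we have not proved it. We have also not decided whether the unstretched model has a transition at finite $b$, or whether $\sigma_c$ is positive at the simulated couplings. Theorem 3 suggests a direct test. A smooth phase with persistent tension would have to show a correction of at least order $\sqrt N$ in the free energy of closed surfaces.
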